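\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Web}{\mathcal W}
\newcommand{\Wt}{\mathfrak W}
\newcommand{\AR}{\boldsymbol{AR}}
\newcommand{\HLOG}{\mathbf{HLOG}}
\newcommand{\HLog}{\mathbf{HLog}}
\newcommand{\LogAR}{\mathbf{LogAR}}
\newcommand{\Ab}{\mathbf{Ab}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\sepstar}{\begin{center}$\star$\end{center}}

\title[Abelian relations by hand]
{Abelian relations by hand:\\
Gelfand--MacPherson's web of the spinor tenfold\\
and the webs by conics on del Pezzo quartic surfaces}
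\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quotient of the spinor tenfold by a Cartan torus carries a natural 10-web of codimension 2. With the help of computer algebra, Pirio found its virtual 2-rank, all its 2-abelian relations and the action of the Weyl group on them, and he recovered from these relations the weight 3 hyperlogarithmic identity of every quartic del Pezzo surface. We give a short proof of the whole of this theorem, with no machine computation. All the relations are contractions of one identity in a third exterior power. The upper bound on the rank comes from a chart in which five of the ten first integrals are the rows of a skew-symmetric matrix.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

This text gives a new proof of Theorem 1.1 of L.~Pirio's paper \cite{P2}. We take definitions from that paper but use none of its results. The ground field is $\C$. Whenever the letters $i,j,k,l,m$ occur together as indices, they denote $1,\dots,5$ in some order.

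\section{\bf Introduction}

Rogers' dilogarithm $R(x)={\rm Li}_2(x)+\frac12\log x\log(1-x)-\pi^2/6$ satisfies Abel's identity
$$
R(x)-R(y)-R\Big(\frac xy\Big)-R\Big(\frac{1-y}{1-x}\Big)+R\Big(\frac{x(1-y)}{y(1-x)}\Big)=0
\qquad (0<x<y<1).
$$
Its five arguments define Bol's web \cite{Bol}, which has two geometric descriptions. It is the web by conics on the quintic del Pezzo surface. It is also, by the work of Gelfand and MacPherson \cite{GM}, the torus quotient of a web of linear projections on the grassmannian $G_2(\C^5)$.

Castravet and Pirio \cite{CP} generalized the first description. On a del Pezzo surface of degree $d\le6$, the conic fibrations $\phi$ satisfy an identity
$$
(\HLog^{7-d})\qquad\qquad \sum_\phi\pm\, AH^{7-d}_\phi(\phi)=0,
$$
where $AH_\phi^{7-d}$ is the antisymmetric hyperlogarithm of weight $7-d$ attached to the singular values of $\phi$. The signs are unique up to a global one, and $\HLog^2$ is Abel's identity.

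The second description was generalized by Pirio \cite{P1,P2}. For $d=4$, the grassmannian is replaced by the spinor tenfold $\mathbb S_5$. Its torus quotient $\Y=\Y_5$ has dimension 5 and carries ten maps $\psi_i^\pm:\Y\dashrightarrow\PP^2$, which define the \emph{Gelfand--MacPherson web} $\Web=\Web^{GM}_{\Y_5}$. Every smooth quartic del Pezzo surface embeds in $\Y$, by a theorem of Serganova and Skorobogatov \cite{SS}.

\sepstar

Let $\Wt$ be the set of $w\in\{\pm1\}^5$ such that $w_1\cdots w_5=1$, that is, with an odd number of entries $+1$. The sixteen vectors $w/2$ are the weights of a half-spin representation. Each $w$ determines a 5-subweb $\Web^w=\Web(\psi_1^{w_1},\dots,\psi_5^{w_5})$ and a divisor $D_w\subset\Y$, and we set $\Y^*=\Y\setminus\bigcup_wD_w$. We write $\AR^2$ for the space of 2-abelian relations and $\rho^2$ for the virtual 2-rank (see \S\ref{S:prelim}), and $W$ for the Weyl group of type $D_5$.

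\begin{thm}[{Pirio \cite[Theorem 1.1]{P2}}]\label{T:main}
\leavevmode
\begin{enumerate}
\item[1.] The virtual 2-rank of $\Web$ is $11$, and that of any 5-subweb is at most $1$.

\item[2.] The 5-subwebs of virtual 2-rank $1$ are exactly the sixteen $\Web^w$. The space $\AR^2(\Web^w)$ is spanned by a complete and irreducible relation $\LogAR^w$. Each of its components has the form $d\log u\wedge d\log u'$, with $u,u'$ rational functions of the corresponding first integral.

\item[3.] The span $\AR^2_C$ of the $\LogAR^w$, called the space of combinatorial relations, has dimension $10$.

\item[4.] The web $\Web$ has a complete and irreducible relation $\HLOG$ whose components are sums of terms $\log u\;d\log u'\wedge d\log u''$, with $u,u',u''$ rational functions of the corresponding first integral. It is unique up to a non-zero scalar, and
\begin{equation}\label{E:decomp}
\AR^2(\Web)=\AR^2_C\oplus\langle\HLOG\rangle .
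\end{equation}
Hence the 2-rank of $\Web$ takes its maximal value $11$.

\item[5.] All 2-abelian relations of $\Web$ are regular on $\Y^*$, and $\Res_{D_w}\HLOG=\LogAR^w$ for every $w\in\Wt$.

\item[6.] The two summands of \eqref{E:decomp} are irreducible $W$-modules. The first is $V^{10}_{[11,111]}$ and the second is the signature.

\item[7.] Let $X$ be a smooth quartic del Pezzo surface and $f:X\hookrightarrow\Y$ a Serganova--Skorobogatov embedding. By integration and pull-back under $f$, the residues $\LogAR^w$ of $\HLOG$ give the sixteen copies of Abel's identity carried by the web by conics on $X$, and then its identity $\HLog^3$ \emph{(}formulas \eqref{E:Ab} and \eqref{E:HLog3} below\emph{)}.
\end{enumerate}
\end{thm}

Since $\HLOG$ is multivalued, points 4 and 6 need a convention. Its logarithms are defined up to additive constants, and we shall see that its determinations form exactly one coset of $\AR^2_C$. Uniqueness means that every relation outside $\AR_C^2$ is a multiple of one of them. For the action of $W$, two conventions are proposed in \cite[\S3.1.2]{P2}: replace $\log u$ by $\log|u|$, or work with $\AR_C^2\oplus(\AR^2/\AR^2_C)$. We prove point 6 for both.

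\sepstar

The only earlier proof known to us is that of \cite{P2}. There the first integrals and the generators of $W$ are written as rational maps in five variables, and $\HLOG$ is verified coefficient by coefficient. The virtual ranks are found by computer algebra, and the representation is identified from its character. We replace these computations by two observations.

\begin{itemize}
\item[$-$] The logarithmic 1-forms of the web span a space $H$ with a basis indexed by the edges of the complete graph on five vertices. In this basis the action of $W$ is monomial, and a ten-term identity in $\wedge^3H$ can be read off directly. Its contractions are eleven independent abelian relations.

\item[$-$] A point of $\Y^*$ is a skew-symmetric matrix $Z$ with zero row sums, up to scale. By the five-term relations $\LogAR^w$, the linear system which defines the virtual 2-rank at this point is simply $Q=ZP$. The 5-subwebs then correspond to the minors of $Z$, and the bound $5+5+1$ follows by differentiating $Q_1+\dots+Q_5=0$ twice.
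\end{itemize}

Several ideas are borrowed. The shape of $\HLOG$, the use of its symbol and of its residues, and the procedure for recovering $\HLog^3$ are Pirio's \cite[\S3, \S6]{P2}. Pulled back to a del Pezzo surface, the identity in $\wedge^3H$ is the symbolic form of $\HLog^3$, and the idea of proving it through the signature character comes from \cite{CP}. Removing terms from a functional equation by differentiating along leaves is Abel's method (see \cite{PP}).

Section \ref{S:prelim} recalls the definitions and the classical facts that we need. Points 1 to 6 are proved in Section \ref{S:web} and point 7 in Section \ref{S:dP}. Section \ref{S:persp} raises a question about the other del Pezzo degrees.

\section{\bf Preliminaries: webs and the geometry around $\mathbb S_5$}\label{S:prelim}

\subsection{\bf Abelian relations and virtual rank}
Consider a web given by finitely many submersions $\psi_F$ from a complex manifold $M$ to surfaces. A \emph{2-abelian relation} at $y\in M$ is a tuple of germs of 2-forms $(\eta_F)$ with sum zero, each $\eta_F$ being a pull-back under $\psi_F$. It is \emph{complete} if no component vanishes. We take \emph{irreducible} in the strong sense that it is not a linear combination of relations of proper subwebs. The \emph{2-rank} is the dimension of the space $\AR^2$ of relations.

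Let $E_F\subset T_y^*M$ be the plane conormal to the fibre of $\psi_F$. A \emph{tangent relation of degree $n$} at $y$ is an element of the kernel of the sum map
$$
\bigoplus_F\ \Sym^nE_F\otimes\wedge^2E_F\longrightarrow \Sym^nT_y^*M\otimes\wedge^2T^*_yM .
$$
If $\rho^2_n$ is the dimension of this kernel for generic $y$, the \emph{virtual 2-rank} is $\rho^2=\sum_{n\ge0}\rho_n^2$. The lowest order part of an abelian relation is a tangent relation. Filtering by the order of vanishing at a generic point therefore gives
\begin{equation}\label{E:bound}
\dim\AR^2\le\rho^2 .
\end{equation}

\subsection{\bf The spinor tenfold and its torus quotient}\label{SS:spinor}
The variety $\mathbb S_5\subset\PP^{15}$ has homogeneous coordinates $x_w$, $w\in\Wt$. Its chart $x_{(1,1,1,1,1)}=1$ is the space of skew-symmetric $5\times5$ matrices $A$, where $x_w$ is the pfaffian of the principal submatrix indexed by $\{i:w_i=-1\}$ (see for instance \cite{CR}). The Cartan torus acts by $A_{ij}\mapsto t_it_jA_{ij}$. Set $p_j=(-1)^j\Pf(A_{\hat\jmath})$, where $A_{\hat\jmath}$ is $A$ without its $j$-th row and column. Thus $p_j=\pm x_{w(j)}$, where $w(j)\in\Wt$ has its only $+1$ in position $j$. The expansion rule for pfaffians gives, for each $i$,
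\begin{equation}\label{E:quadrics}
\Pf(A_{\hat\imath})-A_{jk}A_{lm}+A_{jl}A_{km}-A_{jm}A_{kl}=0\quad(j<k<l<m),
\qquad\quad \sum_{j\ne i}A_{ij}\,p_j=0 .
\end{equation}

We use the following facts from \cite[\S2]{SS}. Let $\mathbb T$ be the torus generated by the Cartan torus and the scalars. In the affine cone over $\mathbb S_5$, the stable points with trivial stabilizer in $\mathbb T$ form an open set. It contains the points with no zero coordinate, its complement has codimension at least 2, and it is a $\mathbb T$-torsor over a smooth variety, which is $\Y$. The sections $x_w=0$ are reduced, irreducible and distinct, and they descend to the divisors $D_w$. Hence an invariant Laurent monomial $\prod x_w^{n_w}$ is a function on $\Y$ with divisor $\sum n_wD_w$.

The group $W$ is generated by the permutations of the five coordinates and the even sign changes. Its character $\sgn$ is the usual signature on the former and is trivial on the latter. The group acts on $\Y$ through the normalizer of the torus, which permutes the $x_w$ up to scalars (see also \cite{Sk}).

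\subsection{\bf The Gelfand--MacPherson web}
We call \emph{facets} the ten sets $F=(i,\epsilon)=\{w\in\Wt:w_i=\epsilon\}$, and $i$ the \emph{index} of $F$. The group $W$ is transitive on facets, and on pairs of facets with distinct indices. The \emph{antipode} $w^F$ of $w\in F$ is the element of $F$ which agrees with $w$ only in position $i$. So $F$ consists of four antipodal pairs. After homogenization, \eqref{E:quadrics} gives for each facet an equation of $\mathbb S_5$ of the form
$$
q_0+q_1+q_2+q_3=0,
$$
with one term $q_a=\pm x_wx_{w^F}$ for each pair. The first equation in \eqref{E:quadrics} belongs to $(i,+)$ and the second to $(i,-)$.

The first integral $\psi_F=\psi_i^\epsilon$ is obtained by keeping the eight coordinates indexed by $F$ and dividing by the torus. The four differences $w-w^F$ are pairwise orthogonal, so the invariant Laurent monomials in these coordinates are generated by the ratios $q_a/q_b$. Thus, as in \cite[\S7.1]{P2},
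$$
\psi_F=[q_0:q_1:q_2:q_3]\ :\ \Y^*\longrightarrow\Pi=\{q_0+q_1+q_2+q_3=0\}\subset\PP^3 .
$$
The subweb $\Web^w$ is formed by the five facets which contain $w$.

\subsection{\bf Del Pezzo quartic surfaces}\label{SS:dP}
Let $X$ be a smooth quartic del Pezzo surface. Its sixteen lines $\ell_w$ can be labelled by $\Wt$, and its ten conic fibrations $\phi_F:X\to\PP^1$ by the facets, so that the four singular fibres of $\phi_F$ are the curves $\ell_w+\ell_{w^F}$ with $w\in F$ \cite[Ch.~IV]{Manin}. Serganova and Skorobogatov \cite[Theorem 6.1]{SS} embed a universal torsor of $X$ equivariantly into the above torsor over $\Y$, the lines being cut out by the coordinates $x_w$. Of the resulting embedding $f:X\hookrightarrow\Y$, we only use that $f^*D_w=\ell_w$.

\section{\bf The web $\Web^{GM}_{\Y_5}$ and its 2-abelian relations}\label{S:web}

\subsection{\bf The web in coordinates}
Let $N\simeq\C^6$ be the space of skew-symmetric $5\times5$ matrices $Z=(z_{ij})$ whose rows, hence also whose columns, have sum zero. For a pair $\{j,k\}$, let $v_{jk}\in N$ have entries $1$ at $(i,l),(l,m),(m,i)$, entries $-1$ at the transposed places, and $0$ elsewhere. It is defined up to sign. If $(e_1,\dots,e_5)$ is the standard basis of $\C^5$, then
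\begin{equation}\label{E:v}
\text{the rows $j$ and $k$ of $v_{jk}$ vanish, and its row $i$ is $\pm(e_l-e_m)$.}
\end{equation}

\begin{lem}\label{L:chart}
{\bf 1.} The variety $\Y^*$ is the open subset of $\PP(N)$ where $Z$ has rank $4$ and $z_{ij}\ne0$ for all $i\neq j$. In this chart $\psi_i^-=[z_{ij}]_{j\ne i}$, the entry $z_{ij}$ corresponding to the term divisible by $x_{w(j)}$.

\noindent{\bf 2.} Every $\psi_F:\Y^*\to\Pi$ is a submersion, and $W$ permutes the $\psi_F$ up to the order of their four coordinates.
\end{lem}

\begin{proof}
Let $A$ have no zero spinor coordinate. Then $A$ has rank 4, and its kernel is spanned by $p=(p_j)$ by \eqref{E:quadrics}. The matrix $(t_it_jA_{ij})$ lies in $N$ if and only if $At=0$. So the orbit of $A$ meets $N$ exactly in the non-zero multiples of
\begin{equation}\label{E:Z}
Z=(p_ip_jA_{ij}).
\end{equation}
Conversely, if $Z\in N$ has rank 4, its kernel is spanned by $(1,\dots,1)$, so the $p_j(Z)$ are equal and non-zero. This proves 1.

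By \eqref{E:v}, the $i$-th row maps $N$ onto the space of 4-tuples with sum zero. Hence the linear projection $\psi_i^-$ is a submersion. For $g\in W$, the maps $\psi_{gF}\circ g$ and $\psi_F$ differ by a permutation and a rescaling of the coordinates of $\PP^3$, so all the $\psi_F$ are submersions. The rescaling must then preserve $\Pi$, so it is trivial.
\end{proof}

\subsection{\bf The symbol}
Set $\lambda_w=d\log x_w$. For a facet $F$, set $u_a=q_a/q_0$ and $\nu_a=d\log u_a$, and let $H_F$ be the span of $\nu_1,\nu_2,\nu_3$. Let $H=\sum_FH_F$, a space of closed 1-forms on $\Y^*$. Every $\eta\in H$ can be written
\begin{equation}\label{E:res}
\eta=\sum_wr_w(\eta)\,\lambda_w ,
\end{equation}
where $r_w(\eta)$ is its residue along $D_w$. In particular the $r_w$ span the dual space $H^*$.

Consider the ten forms
$$
h_{jk}=h_{kj}=\frac12\sum_{w\in\Wt}w_jw_k\,\lambda_w\qquad(j\ne k).
$$
A permutation $\pi$ sends $h_{jk}$ to $h_{\pi(j)\pi(k)}$, and an even sign change $\gamma$ multiplies it by $\gamma_j\gamma_k$.

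Let $F=(i,\epsilon)$, and choose an even ordering $(i,j,k,l,m)$. Since $w_lw_m=w_iw_jw_k$ on $\Wt$, we have $h_{jk}+\epsilon h_{lm}=\sum_{w\in F}w_jw_k\lambda_w$. The triple $\epsilon\cdot(w_jw_k,\,w_jw_l,\,w_jw_m)$ is constant on each antipodal pair of $F$. Its values on the four pairs are $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$, and we number $q_0,\dots,q_3$ in this order. Then
\begin{align*}
h_{jk}+\epsilon h_{lm}&=\epsilon\,(\nu_1-\nu_2-\nu_3),\\
h_{jl}+\epsilon h_{km}&=\epsilon\,(-\nu_1+\nu_2-\nu_3),\\
h_{jm}+\epsilon h_{kl}&=\epsilon\,(-\nu_1-\nu_2+\nu_3).
\end{align*}
This system has determinant $-4\epsilon$. Hence the $h_{jk}$ span $H$. They form a basis of it, because the functions $w_jw_k$ are distinct characters of the group $\Wt$. Moreover, in the abstract exterior power $\wedge^3H$,
\begin{equation}\label{E:theta}
\theta_F:=\nu_1\wedge\nu_2\wedge\nu_3
=-\frac\epsilon4\,(h_{jk}+\epsilon h_{lm})\wedge(h_{jl}+\epsilon h_{km})\wedge(h_{jm}+\epsilon h_{kl}).
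\end{equation}

\begin{prop}\label{P:symbol}
One has $g\,\theta_F=\sgn(g)\,\theta_{gF}$ for every $g\in W$, and $\sum_F\theta_F=0$ in $\wedge^3H$.
\end{prop}

\begin{proof}
The permutations of $j,k,l,m$ act on the line $\wedge^3H_F$ by a character. The transposition $(l\,m)$ exchanges the last two factors of \eqref{E:theta}, so this character is the signature. Thus \eqref{E:theta} holds for all even orderings, and with the opposite sign for odd ones. This gives the first claim for permutations. An even sign change $\gamma$ sends $h_{jk}+\epsilon h_{lm}$ to $\gamma_j\gamma_k(h_{jk}+\gamma_i\epsilon h_{lm})$, and likewise for the other factors. As $\gamma_j^3\gamma_k\gamma_l\gamma_m=\gamma_i$, it sends $\theta_{(i,\epsilon)}$ to $\theta_{(i,\gamma_i\epsilon)}$.

Now expand the triple product in \eqref{E:theta}. Only its terms of odd degree in $\epsilon$ survive in $\theta_{(i,+)}+\theta_{(i,-)}$. They are
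$$
h_{lm}\wedge h_{jl}\wedge h_{jm},\qquad h_{jk}\wedge h_{km}\wedge h_{jm},\qquad
h_{jk}\wedge h_{jl}\wedge h_{kl},\qquad h_{lm}\wedge h_{km}\wedge h_{kl}.
$$
So $\sum_F\theta_F$ is a combination of basis vectors which involve only three indices each. Such a vector is fixed by the transposition of the two other indices, whereas $\sum_F\theta_F$ changes sign. Its coefficient is therefore zero.
\end{proof}

\subsection{\bf The master 2-abelian relation and its residues}\label{SS:master}
For $\alpha\in\wedge^2H$, let $[\alpha]$ be the corresponding differential 2-form on $\Y^*$. For $\xi\in H^*$, let $\iota_\xi$ be the contraction with $\xi$. By Proposition \ref{P:symbol}, the tuple
$$
\Phi(\xi)=\big([\iota_\xi\theta_F]\big)_F
$$
is a 2-abelian relation of $\Web$, rational and regular on $\Y^*$. From $1+u_1+u_2+u_3=0$ we get $du_1\wedge du_2=du_2\wedge du_3=du_3\wedge du_1$. So, summing over the cyclic permutations $(a,b,c)$ of $(1,2,3)$,
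\begin{equation}\label{E:Phi}
\Phi(\xi)_F=\sum_{\rm cyc}\xi(\nu_a)\,[\nu_b\wedge\nu_c]=\Big(\sum_{a=1}^3\xi(\nu_a)\,u_a\Big)\,\omega_F,
\qquad\omega_F=\frac{du_1\wedge du_2}{u_1u_2u_3}.
\end{equation}
Since $\psi_F$ is a submersion, $\omega_F$ vanishes nowhere and $u_1,u_2,u_3$ are linearly independent. Hence $\Phi(\xi)=0$ forces $\xi$ to vanish on every $H_F$, and $\Phi$ is injective.

We define $\LogAR^w=\Phi(r_w)$. As the $r_w$ span $H^*$, we obtain
\begin{equation}\label{E:ARC}
\AR_C^2=\Phi(H^*)\simeq\C^{10}.
\end{equation}
If $w\notin F$, then $\LogAR^w_F=0$. If $w\in F$, let $q_a$ be the term divisible by $x_w$, and $q_b,q_c,q_d$ the three others. Then
\begin{equation}\label{E:LogAR}
\iota_{r_w}\theta_F=\pm\, d\log\frac{q_b}{q_d}\wedge d\log\frac{q_c}{q_d},
\qquad\quad \LogAR^w_F=\frac{q_a}{q_0}\,\omega_F .
\end{equation}
This is clear for $a\ne0$. For $a=0$, the form $r_w$ equals $-1$ on $\nu_1,\nu_2,\nu_3$. The contraction is then $-(\nu_2-\nu_1)\wedge(\nu_3-\nu_1)$, and the factor in \eqref{E:Phi} is $-u_1-u_2-u_3=1$. So $\LogAR^w$ is a complete logarithmic relation of $\Web^w$.

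Next fix $y\in\Y^*$ and choose primitives, that is, a linear map $L:H\to\mathcal O_{\Y,y}$ with $dL(\eta)=\eta$. At each point near $y$ we may apply $\Phi$ to the value of $L$. The forms
\begin{equation}\label{E:HLOG}
\HLOG_F=\sum_{\rm cyc}L(\nu_a)\,[\nu_b\wedge\nu_c]
\end{equation}
therefore have sum zero. Each $L(\nu_a)$ is a logarithm of a constant multiple of $u_a$, so they form a 2-abelian relation $\HLOG$ of the shape required in Theorem \ref{T:main}.

The other choices of primitives are the $L+\xi$ with $\xi\in H^*$. Hence the determinations of $\HLOG$ form exactly one coset of $\AR_C^2$. The relation continues along every path in $\Y^*$, and a small loop around $D_w$ changes $L$ into $L+2\pi\sqrt{-1}\,r_w$. In \cite[\S3.2.1]{P2}, the residue along a divisor is obtained by replacing each coefficient $\log u$ by the order of $u$; equivalently, it is the variation around the divisor divided by $2\pi\sqrt{-1}$. Thus
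\begin{equation}\label{E:ResHLOG}
\Res_{D_w}\HLOG=\Phi(r_w)=\LogAR^w .
\end{equation}
By \eqref{E:LogAR}, every component of $\HLOG$ has non-trivial monodromy. In particular $\HLOG\notin\AR_C^2$, and
\begin{equation}\label{E:lower}
\dim\AR^2(\Web)\ge11 .
\end{equation}

\subsection{\bf Ranks}
Fix a generic $Z\in N$, let $y=[Z]$, and identify $T_y\Y$ with $N/\C Z$. We write $E_i^\pm$ for $E_{(i,\pm)}$. The dual of $E_i^-$ is
$$
T_i=\Big\{(c_j)_{j\ne i}:\ \sum c_j=0\Big\}\Big/\,\C\cdot(z_{ij})_{j\ne i},
$$
and the projection $T_y\Y\to T_i$ takes the $i$-th row.

\begin{lem}\label{L:tangent}
{\bf 1.} The vector $v_{jk}$ has zero image in $T_j$ and in $T_k$. For fixed $i$, the images in $T_i$ of the six $v_{jk}$ with $j,k\ne i$ are pairwise linearly independent.

\noindent{\bf 2.} If the facets $F$ and $G$ have distinct indices, then $\Sym E_F\cap\Sym E_G=\C$.

\noindent{\bf 3.} The five planes $E_i^-$ span $T^*_y\Y$, and the five lines $\wedge^2E_i^-$ are linearly independent.
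\end{lem}

\begin{proof}
1. We use \eqref{E:v}. Among 4-tuples with sum zero, $e_l-e_m$ and $e_k-e_m$ span the plane $c_j=0$, while $e_l-e_m$ and $e_j-e_k$ span the plane $c_j+c_k=0$. The $i$-th row of a generic $Z$ lies in neither plane.

2. It suffices to show that $E_F\cap E_G=0$. Using $W$, we may take $F=(i,-)$ and $G=(j,-)$. The vectors $v_{jk}$ and $v_{jl}$ annihilate $E_j^-$ and map to a basis of $T_i$, which proves the claim.

3. The hyperplane $E_1^-\oplus E_2^-$ is annihilated by $v_{12}$, and $E_3^-$ is not. Finally, $\wedge^2E_i^-$ is the only one of the five lines which does not vanish on the pair $(v_{jk},v_{lm})$.
\end{proof}

By \eqref{E:LogAR} and Lemma \ref{L:chart}, each line $\wedge^2E_j^-$ has a generator $\beta_j$ such that, for every $i$, the $(j,-)$-component of $\LogAR^{w(i)}$ at $y$ is $z_{ji}\beta_j$. The only other non-zero component of $\LogAR^{w(i)}$ at $y$ is a generator $\alpha_i$ of $\wedge^2E_i^+$. So this relation reads
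$$
\alpha_i+\sum_jz_{ji}\,\beta_j=0 .
$$
A tangent relation is an identity $\sum_i P_i\alpha_i+\sum_j Q_j\beta_j=0$ with $P_i\in\Sym E_i^+$ and $Q_j\in\Sym E_j^-$. Since the $\beta_j$ are independent, it is equivalent to the equation between column vectors
\begin{equation}\label{E:QZP}
Q=Z\,P .
\end{equation}

\begin{prop}\label{P:sub}
The only tangent relations of $\Web^w$ are the constant multiples of the value of $\LogAR^w$ at $y$. The other 5-subwebs have no non-zero tangent relation.
\end{prop}

\begin{proof}
A 5-subweb consists of the facets $(i,+)$ with $i\in I$ and $(j,-)$ with $j\notin J$, where $|I|=|J|$. It is one of the $\Web^w$ exactly when $I=J$ and $|I|$ is odd. By \eqref{E:QZP}, a tangent relation of the subweb is determined by $P_I=(P_i)_{i\in I}$, and satisfies $Z_{J,I}P_I=0$. By \eqref{E:Z}, the submatrix $Z_{J,I}$ has the same rank as $A_{J,I}$ for a generic skew-symmetric $A$.

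Suppose $I\ne J$. Choose disjoint paths in the complete graph on $I\cup J$ which cover all its vertices, each going from $I\setminus J$ to $J\setminus I$ with its inner vertices in $I\cap J$. (Let one path run through all of $I\cap J$ and the others be single edges.) Moving one step along the paths is a bijection $I\to J$. It is the only bijection which uses each of these edges once, since it is forced step by step from the starting points. Its monomial therefore does not cancel in $\det A_{J,I}$, and $P_I=0$.

If $I=J$ and $|I|$ is even, then $\det A_{I,I}$ is the square of a generic pfaffian, and again $P_I=0$.

If $I=J$ and $|I|$ is odd, then $Z_{I,I}$ is singular, and it has corank 1 by the even case. A tangent relation is thus the value of $\LogAR^w$ at $y$ multiplied by a single polynomial. The five components of this value are non-zero, so the polynomial lies in $\Sym E_F$ for every $F\ni w$. It is constant by Lemma \ref{L:tangent}.2.
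\end{proof}

\begin{prop}\label{P:rank}
For the web $\Web$, one has $\rho^2_0=5$, $\rho^2_1\le5$, $\rho_2^2\le1$, and $\rho^2_n=0$ for $n\ge3$.
\end{prop}

\begin{proof}
In degree $0$ the vector $P$ in \eqref{E:QZP} is arbitrary, so $\rho_0^2=5$.

In degree $n\ge1$ a tangent relation is determined by $Q$. Indeed, if $Q=0$ it is a tangent relation of $\Web^{(1,1,1,1,1)}$, hence zero by Proposition \ref{P:sub}. The columns of $Z$ have sum zero, so \eqref{E:QZP} implies
\begin{equation}\label{E:sumQ}
Q_1+\dots+Q_5=0,\qquad Q_j\in\Sym^nE_j^- .
\end{equation}
It is enough to bound the dimension of the space of solutions of \eqref{E:sumQ}. For $n=1$ it is $10-5=5$, by Lemma \ref{L:tangent}.3.

Let $n\ge2$, and let $\partial_{jk}$ be the derivative along $v_{jk}$. It kills $Q_j$ and $Q_k$.

First, a solution is determined by $Q_1$. Suppose that $Q_1=0$, and let $\{j,k,l,m\}=\{2,3,4,5\}$. Then $\partial_{lm}Q_j=-\partial_{lm}Q_k$ is homogeneous of degree $n-1>0$, so it vanishes by Lemma \ref{L:tangent}.2. In the same way $\partial_{km}Q_j=0$. As $v_{lm}$ and $v_{km}$ map to a basis of $T_j$, we get $Q_j=0$.

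Second, \eqref{E:sumQ} gives
$$
\partial_{23}\partial_{45}\,Q_1=0\qquad\text{and}\qquad\partial_{24}\partial_{35}\,Q_1=0 .
$$
Let $s,t$ be the coordinates on $T_1$ in the basis given by $v_{23}$ and $v_{45}$. The first equation says that $Q_1=as^n+bt^n$. By Lemma \ref{L:tangent}.1, neither $v_{24}$ nor $v_{35}$ has a zero coordinate. The second equation therefore reads $\kappa\, a\,s^{n-2}+\kappa'\,b\,t^{n-2}=0$ for some non-zero constants $\kappa,\kappa'$. For $n=2$ this leaves a line of possible $Q_1$, and for $n\ge3$ it forces $Q_1=0$.
\end{proof}

\begin{proof}[Proof of points 1 to 5 of Theorem \ref{T:main}]
By \eqref{E:lower}, \eqref{E:bound} and Proposition \ref{P:rank},
$$
11\le\dim\AR^2(\Web)\le\rho^2(\Web)\le5+5+1 .
$$
With Proposition \ref{P:sub}, this gives point 1. The same proposition, with \eqref{E:bound} and \eqref{E:LogAR}, gives point 2. Here $\LogAR^w$ is irreducible because it is complete and spans $\AR^2(\Web^w)$, so that the proper subwebs of $\Web^w$ have no non-zero relation. Point 3 is \eqref{E:ARC}.

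The inequalities above also give \eqref{E:decomp} at a generic point. It then holds at every point of $\Y^*$. Indeed, a relation on a small ball agrees near a generic point of the ball with a combination of our eleven relations, and hence agrees with it on the whole ball. Together with \eqref{E:ResHLOG}, this is point 5.

By \eqref{E:decomp}, a relation outside $\AR_C^2$ is a non-zero multiple of a determination of $\HLOG$. It is complete, since each of its components has non-trivial monodromy. So the relations of proper subwebs all lie in $\AR_C^2$, and $\HLOG$ is irreducible. This proves point 4.
\end{proof}

\subsection{\bf The action of the Weyl group}

\begin{proof}[Proof of point 6 of Theorem \ref{T:main}]
By Proposition \ref{P:symbol}, we have $g\,\Phi(\xi)=\sgn(g)\,\Phi(g\xi)$. Hence $\AR_C^2\simeq H^*\otimes\sgn$. The ten lines $\C h_{jk}$ carry distinct characters of the group of even sign changes, and they are permuted transitively. So $H$ is irreducible. It is self-dual, since $W$ acts by signed permutation matrices.

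The formulas for the action on the $h_{jk}$ show that $H$ is the restriction to $W$ of an induced representation of $W(B_5)$. It is induced from the character of $W(B_2)\times W(B_3)$ given by the product of the two signs in the first factor. By definition, this is the module labelled by the pair of partitions $[2,3]$. Tensoring with $\sgn$ transposes both partitions (see \cite[\S5.5, \S5.6]{GP}). Thus $\AR_C^2\simeq V^{10}_{[11,111]}$.

Again by Proposition \ref{P:symbol}, $g$ sends the relation \eqref{E:HLOG} built from $L$ to $\sgn(g)$ times the relation built from $gLg^{-1}$. So $W$ acts on $\AR^2/\AR_C^2$ by the signature. This settles the second convention.

For the first one, replace $L$ by $L^\omega(\eta)=\sum_wr_w(\eta)\log|x_w|$, so that $L^\omega(\nu_a)=\log|u_a|$. Then \eqref{E:HLOG} becomes a single-valued real-analytic relation $\HLOG^\omega$. Near a real point of $\Y^*$, it agrees along the real locus with one holomorphic determination of $\HLOG$. This identifies $\AR^2(\Web)$ with $\AR_C^2\oplus\langle\HLOG^\omega\rangle$. By Lemma \ref{L:chart}.2, $W$ permutes the functions $q_a/q_b$, so $L^\omega$ is equivariant. Hence $g\,\HLOG^\omega=\sgn(g)\,\HLOG^\omega$.
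\end{proof}

\section{\bf Recovering the identities of a del Pezzo quartic surface from $\HLOG$}\label{S:dP}

We now prove point 7, following the procedure of \cite[\S6.2]{P2} without coordinates. Let $f:X\hookrightarrow\Y$ be as in \S\ref{SS:dP}. Fix a point $o\in X$ on none of the lines, and let $L$ be the choice of primitives which vanish at $f(o)$.

Fix a facet $F$. Since $f^*D_w=\ell_w$, the term $q_a$ cuts out a singular fibre $\phi_F^{-1}(t_a)$. Choose a coordinate $t$ on $\PP^1$ with $t_0=\infty$. Then $f^*u_a$ and $\phi_F-t_a$ have the same divisor, so
\begin{equation}\label{E:pull}
f^*\nu_a=\phi_F^*\Big(\frac{dt}{t-t_a}\Big)\qquad(a=1,2,3).
\end{equation}
For a word $\mathbf b$ in the letters $1,2,3$, define iterated integrals by $\mathsf I_\emptyset=1$ and $\mathsf I_{a\mathbf b}=\int_{\phi_F(o)}\mathsf I_{\mathbf b}\,dt/(t-t_a)$. The antisymmetric hyperlogarithms of \cite{CP} are
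$$
AH^2_{bc}=\tfrac12(\mathsf I_{bc}-\mathsf I_{cb})
\qquad\text{and}\qquad
AH^3_F=\tfrac16\sum_{\pi\in\mathfrak S_3}\sgn(\pi)\,\mathsf I_{\pi(1)\pi(2)\pi(3)} .
$$
It follows from the definition that
\begin{equation}\label{E:dAH}
3\,dAH_F^3=\sum_{\rm cyc}AH^2_{bc}\,\frac{dt}{t-t_a}.
\end{equation}

\subsection{\bf From the residues to Abel's identity}
Define a linear map on $\wedge^2H$ by
$$
\delta(\eta\wedge\eta')=\tfrac12\big(L(\eta)\,\eta'-L(\eta')\,\eta\big).
$$
Then $\delta(\alpha)$ is a primitive of the 2-form $[\alpha]$. By \eqref{E:Phi}, the map $\alpha\mapsto[\alpha]$ is injective on each $\wedge^2H_F$, so $\delta$ can be applied to a combinatorial relation component by component. The forms $\delta(\iota_{r_w}\theta_F)$ so obtained from $\LogAR^w$ have sum zero, by Proposition \ref{P:symbol}. By \eqref{E:pull}, we have $f^*\delta(\nu_b\wedge\nu_c)=-d\,AH^2_{bc}(\phi_F)$. Hence
\begin{equation}\label{E:Ab}
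\Ab^w:=-\int_of^*\delta\big(\Res_{D_w}\HLOG\big)
=\Big(\sum_{\rm cyc}r_w(\nu_a)\,AH^2_{bc}(\phi_F)\Big)_F
\end{equation}
is a tuple of functions with sum zero, that is, an abelian relation of the web by conics on $X$.

Its $F$-component vanishes unless $w\in F$. In that case, by \eqref{E:LogAR}, it is up to sign the weight 2 antisymmetric hyperlogarithm attached to the three singular fibres of $\phi_F$ which do not contain $\ell_w$. If these are placed over $0,1,\infty$, it is Rogers' dilogarithm, with its integrals based at $\phi_F(o)$.

The five $\phi_F$ with $w\in F$ contract $\ell_w$. They descend to the five conic fibrations of the quintic del Pezzo surface obtained by blowing down $\ell_w$, and the three fibres above are the ones which remain singular. So $\Ab^w$ is the identity $\HLog^2$ of that surface, which is Abel's identity. The sixteen lines give its sixteen copies on $X$.

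\subsection{\bf From Abel's identities to $\HLog^3$}
Choose a lift $\tilde f$ of $f$ to the cone over $\mathbb S_5$, near $o$. By \eqref{E:res}, we have $f^*\nu_a=\sum_wr_w(\nu_a)\,\tilde f^*\lambda_w$. With \eqref{E:Ab}, \eqref{E:pull} and \eqref{E:dAH}, this gives, for every $F$ and any choice of the lift,
$$
\sum_w\Ab^w_F\ \tilde f^*\lambda_w=\sum_{\rm cyc}AH_{bc}^2(\phi_F)\,f^*\nu_a=3\,d\,AH^3_F(\phi_F).
$$
The left-hand sides have sum zero, because each $\Ab^w$ is an abelian relation. Integrating from $o$ gives $\sum_FAH_F^3(\phi_F)=0$, which is the identity $\HLog^3$ of $X$. As tuples indexed by the facets,
\begin{equation}\label{E:HLog3}
\HLog^3=-\frac13\sum_{w\in\Wt}\int_o\bigg[\int_of^*\delta\big(\Res_{D_w}\HLOG\big)\bigg]\,\tilde f^*\lambda_w .
\end{equation}
This completes the proof of Theorem \ref{T:main}. \qed

\section{\bf Perspectives and questions}\label{S:persp}

In \cite[\S7]{P2}, Pirio also computes the top-degree ranks of the Gelfand--MacPherson webs of types $E_6$ and $E_7$, which correspond to del Pezzo surfaces of degrees 3 and 2. We have not treated these cases. The construction of relations in \S\ref{SS:master} needs only an identity between symbols. The upper bound, on the other hand, relies on the chart of Lemma \ref{L:chart}, in which half of the first integrals are linear.

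\begin{question}
For the webs of types $E_6$ and $E_7$, do the residues of the master relation reduce the tangent relations to an equation as simple as \eqref{E:QZP}?
\end{question}

\end{document}
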